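\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\cha}{\operatorname{char}}

\title[Free group algebras in Ore extensions]{Free group algebras in quotient rings of Ore extensions over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free algebra, free group algebra, division ring, Ore extension, birational map}
\subjclass[2020]{16K40, 16S10, 16S36, 16S85, 14E07}

\begin{document}

\begin{abstract}
Let $K$ be any field, with an automorphism $\sigma$ and a $\sigma$-derivation $\delta$. We prove that the division ring $K(x;\sigma,\delta)$ either is locally PI or contains the group algebra, over its center, of a free group of rank two. For free subalgebras, this settles the case left open by Bell--Rogalski and Bell--Gon\c{c}alves, that of a countable base field of positive characteristic. For free group algebras, the general statement was known only when the center is uncountable. We deduce the same dichotomy for quotient rings of iterated Ore extensions of affine PI domains over any field, and for division rings generated by elementary amenable groups.
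\end{abstract}

\maketitle

\section{Introduction}

Division rings that are far from commutative tend to contain free objects. The basic example is due to Makar-Limanov \cite{ML1}, who found a free algebra on two generators in the quotient division ring of the first Weyl algebra in characteristic $0$. There is one evident obstruction to such an embedding. A ring is \emph{locally PI} if each of its finitely generated subrings satisfies a polynomial identity, and a locally PI ring has no noncommutative free subalgebra. The \emph{free subalgebra conjecture} of Makar-Limanov \cite{ML2} and Stafford predicted that for division rings there is no other obstruction.

A stronger form of the conjecture asks for a free group algebra; see \cite{ML2, Sa2}. We say that a division ring $Q$ \emph{contains a free group algebra} if $Q^{\times}$ has a free subgroup of rank two whose elements are linearly independent over the center of $Q$. This gives a free subalgebra and a free subgroup at the same time. Neither form holds for all division rings: the counterexample to the Kurosh problem recently announced in \cite{OAI} is not locally PI, and yet it is algebraic over its center. The problem is therefore to decide which classes of division rings satisfy the conjecture.

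The most studied class consists of the quotient rings $K(x;\sigma,\delta)$ of Ore extensions of a field $K$, where one may assume that $\delta=0$ or $\sigma=1$. After work of Lorenz \cite{Lor} and of Shirvani and Gon\c{c}alves \cite{SG99} on special fields, Bell and Rogalski \cite{BR1} proved the free subalgebra conjecture for $K(x;\delta)$. They also proved it for $K(x;\sigma)$ when the base field is uncountable, and over a countable base field in the infinitely generated case or when $\sigma$ comes from a regular automorphism of a variety. They stated their expectation that no restriction is needed. Bell and Gon\c{c}alves \cite{BG1} confirmed this in characteristic $0$, using a theorem of Amerik which rests on $p$-adic methods and on Hrushovski's work on the Frobenius automorphism. In positive characteristic they later obtained free subgroups \cite{BG2}, again using Hrushovski's work, but the question of free subalgebras remained open.

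Less was known about free group algebras. If the center is uncountable, a free subalgebra yields a free group algebra by a theorem of Gon\c{c}alves and Shirvani \cite{GS}. For countable centers there are results on particular families, such as the Weyl division ring \cite{ML3}, the rings $k(t)(x;\sigma)$ \cite{Ca}, and those treated in \cite{Fe, FGS, GT, SG98}.

Here we prove the stronger form of the conjecture for all Ore extensions of fields. Our main result is the following.

\begin{thm}\label{thm:sigma}
Let $\sigma$ be an automorphism of an arbitrary field $K$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $K(x;\sigma)$ contains a free group algebra;
\item $K(x;\sigma)$ contains a free algebra on two generators over its center;
\item $K(x;\sigma)$ is not locally PI;
\item some element of $K$ has an infinite $\sigma$-orbit.
\end{enumerate}
\end{thm}

\noindent For derivations, the equivalence of (ii) and (iii) below is in \cite{BR1}, and the characteristic $0$ case also follows from \cite{ML3}. What is new is (i) in positive characteristic.

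\begin{thm}\label{thm:delta}
Let $\delta$ be a derivation of an arbitrary field $K$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $K(x;\delta)$ contains a free group algebra;
\item $K(x;\delta)$ contains a free algebra on two generators over its center;
\item $K(x;\delta)$ is not locally PI;
\item either $\cha K=0$ and $\delta\neq0$, or $\cha K=p>0$ and for some $a\in K$ the elements $a,\delta(a),\delta^2(a),\dots$ are algebraically independent over $\mb F_p$.
\end{enumerate}
\end{thm}

These theorems extend to noncommutative coefficients.

\begin{thm}\label{thm:coeff}
Let $D$ be a division ring with an automorphism $\sigma$ and a $\sigma$-derivation $\delta$. Assume that
\begin{enumerate}[\rm(1)]
\item $D$ is PI, or
\item $D$ is locally PI and $\delta=0$.
\end{enumerate}
Then $D(x;\sigma,\delta)$ is locally PI or contains a free group algebra.
\end{thm}

We give two applications. The first removes the uncountability hypothesis from \cite[Theorem 1.3]{BR1}.

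\begin{thm}\label{thm:iterated}
Let $k$ be any field, and let $T$ be an iterated Ore extension, by $k$-linear automorphisms and skew derivations, of an affine PI domain over $k$. Then the quotient division ring of $T$ is PI or contains a free group algebra.
\end{thm}

\begin{thm}\label{thm:groups}
Let $Q$ be a division ring generated, as a division ring, by an elementary amenable subgroup $G$ of $Q^{\times}$. Then $Q$ contains a free group algebra if and only if $G$ is not locally abelian-by-finite.
\end{thm}

\noindent For solvable $G$, Bell and Gon\c{c}alves \cite[Theorem 1.3]{BG1} obtained a free subalgebra in characteristic $0$, and a free group algebra when the center is uncountable.

The difficulty in Theorem~\ref{thm:sigma} is that $\sigma$ may correspond to a birational map whose iterates contract infinitely many divisors. In \cite{BR1} these divisors are avoided by making a very general choice, which needs an uncountable field. We work over the prime field instead, and observe that the constant fields of the contracted divisors have bounded degree. A divisor with a large constant field is therefore never contracted. This leads to a short proof that a suitable valuation always exists (Theorem~\ref{thm:wander}), with no use of the results of Amerik or Hrushovski. A separate argument (Theorem~\ref{thm:criterion}) turns any such valuation into a free group algebra.

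We do not know whether Theorem~\ref{thm:coeff} holds when $D$ is only locally PI and $\delta$ is arbitrary; see Remark~\ref{rem:open}.

\section{Criteria for existence of free group algebras in a division ring}\label{sec:criteria}

Throughout, $P$ denotes the prime field. The Ore extension $D[x;\sigma,\delta]$ of a division ring $D$ has the relations $xa=\sigma(a)x+\delta(a)$, and $D(x;\sigma,\delta)$ is its quotient division ring. We use the theorems of Kaplansky and Posner in the following form: a PI subring of a division ring generates a division subring that is finite-dimensional over its center \cite[Chapter 13]{MR}. In particular, a locally PI division ring that is finitely generated as a division algebra over a central subfield is PI.

We begin with three known lemmas, and include their short proofs. The first is the group algebra version of \cite[Lemma 1]{MLM}; see also \cite{GS}. It shows that the property of containing a free group algebra passes to larger division rings.

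\begin{lem}\label{lem:center}
Let $Q$ be a division ring with center $Z$, and let $\Gamma\le Q^{\times}$ be free of rank two. If $\Gamma$ is linearly independent over $P$, then it is linearly independent over $Z$.
\end{lem}

\begin{proof}
Suppose not, and choose a nonzero $r=\sum_{i=1}^m z_i\otimes r_i$ in the kernel of $Z\otimes_P P[\Gamma]\to Q$ with $m$ minimal. Then $m\ge2$, and both $(z_i)$ and $(r_i)$ are $P$-independent. For $w\in\Gamma$, the element $r_1wr-rwr_1$ lies in the kernel and is a sum of $m-1$ simple tensors, so it is zero. Hence $r_1wr_2=r_2wr_1$ for all $w\in\Gamma$.

Let $S$ be the union of the supports of $r_1$ and $r_2$. For $(g,h)\ne(g',h')$ in $S\times S$, the set of $w$ with $gwh=g'wh'$ is empty or is a coset of the centralizer of a nontrivial element. Finitely many cosets of subgroups of infinite index cannot cover a group \cite{Ne}. So for some $w$ the products $gwh$, with $g,h\in S$, are all distinct. Comparing coefficients gives $r_1\otimes r_2=r_2\otimes r_1$, contrary to the independence of $r_1$ and $r_2$.
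\end{proof}

The next lemma is the Magnus--Fox embedding in the graded form used by S\'anchez \cite{Sa1}.

\begin{lem}\label{lem:magnus}
Let $A=\bigoplus_{n\ge0}A_n$ be a graded $P$-algebra, and let $X,Y$ be homogeneous elements of positive degree that freely generate a free subalgebra. Then in the completion $\widehat A=\prod_n A_n$, the units $1+X$ and $1+Y$ freely generate a free group that is linearly independent over $P$.
\end{lem}

\begin{proof}
The substitution $P\langle\!\langle\xi,\eta\rangle\!\rangle\to\widehat A$, $\xi\mapsto X$, $\eta\mapsto Y$, is injective, since each homogeneous component of the image of a series is a finite combination of distinct words in $X$ and $Y$. Let $\Gamma$ be free on $g,h$, and map $P[\Gamma]$ to $P\langle\!\langle\xi,\eta\rangle\!\rangle$ by $g\mapsto1+\xi$, $h\mapsto1+\eta$. The space $P[\Gamma]$ is the direct sum of $P$ and the alternating tensor products of the augmentation ideals of $P[g^{\pm1}]$ and $P[h^{\pm1}]$. These ideals embed in $\xi P[[\xi]]$ and $\eta P[[\eta]]$. Each alternating tensor product therefore embeds in $P\langle\!\langle\xi,\eta\rangle\!\rangle$, and different ones are supported on disjoint sets of words. So this map is injective as well.
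\end{proof}

\begin{lem}\label{lem:finite}
Let $Q_0\subseteq Q$ be division rings, and let $R$ be a subring that generates $Q$ as a division ring. Suppose that $R$ spans a finite-dimensional left $Q_0$-space. If $Q_0$ is PI, or locally PI, then so is $Q$.
\end{lem}

\begin{proof}
Let $V$ be the span of $R$. The elements $q\in Q$ with $Vq\subseteq V$ form a subring containing $R$. This subring is a division ring, because an injective endomorphism of $V$ is bijective. So it is all of $Q$, and right multiplication embeds $Q$ in a matrix ring over $Q_0$. Finally, a matrix ring over a PI domain is PI.
\end{proof}

\begin{notn}\label{notn}
Let $K$ be a field and $R=K[x;\sigma,\delta]$, where $\sigma=1$ or $\delta=0$.
\begin{enumerate}
\item $F=\{w\in K:\sigma(w)=w,\ \delta(w)=0\}$ is the field of constants.
\item For $c\in K$, put $s_c=(x-c)^{-1}$ and $\theta_c(w)=c\,\sigma(w)+\delta(w)$.
\item $M_c$ is the simple left $R$-module $R/R(x-c)$. We identify it with $K$, so that $x$ acts as $\theta_c$.
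\item $U_0=R$, and for $r\ge1$, $U_r$ is the additive subgroup of $K(x;\sigma,\delta)$ generated by $R$ and all products
\[
a_0s_{c_1}a_1s_{c_2}\cdots a_{j-1}s_{c_j}a_j\qquad(1\le j\le r,\ a_i,c_i\in K).
\]
\end{enumerate}
\end{notn}

Since $xs_c=1+cs_c$, we have
\begin{equation}\label{eq:x}
x\,ws_c=\theta_c(w)s_c+\sigma(w)\qquad(w\in K).
\end{equation}
Thus each $U_r$ is a left $R$-module, and it is also stable under right multiplication by $K$. If $W=s_{c_1}a_1\cdots s_{c_r}a_r$, then \eqref{eq:x} shows that $w\mapsto wW+U_{r-1}$ is an $R$-homomorphism $M_{c_1}\to U_r/U_{r-1}$. The images of these maps generate $U_r/U_{r-1}$, so \emph{$U_r/U_{r-1}$ is a semisimple $R$-module}.

The following proposition refines the minimal relation argument of \cite{ML1} and \cite[Theorem 2.2]{BR1}, which is also the usual way to prove the independence of iterated integrals. We allow several poles, and we prove independence modulo \emph{all} shorter products. Both features are needed to handle inverses.

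\begin{prop}\label{prop:words}
Assume Notation~\ref{notn}. Let $r\ge1$ and $c_1,\dots,c_r\in K$, with all $c_i\ne0$ if $\sigma\ne1$. For $1\le i<r$, let $B_i\subseteq K$ be linearly independent over $F$ modulo the $F$-subspace
\[
\{\theta_{c_{i+1}}(w)-c_iw : w\in K\}.
\]
Then the products
\[
s_{c_1}b_1s_{c_2}b_2\cdots b_{r-1}s_{c_r},\qquad (b_1,\dots,b_{r-1})\in B_1\times\dots\times B_{r-1},
\]
are left linearly independent over $K$ modulo $U_{r-1}$.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=1$ the assertion is that $s_{c_1}\notin R$, which is clear. Let $r\ge2$, and write each product as $W=s_{c_1}b_WW'$, where $b_W\in B_1$ and $W'=s_{c_2}b_2\cdots s_{c_r}$.

Suppose that $X=\sum\alpha_WW$ lies in $U_{r-1}$, with $\alpha_W\in K$ not all zero. Choose such a relation with the fewest nonzero coefficients, and scale it so that $\alpha_{W_0}=1$ for some $W_0$. By \eqref{eq:x},
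\[
(x-c_1)X=\sum\bigl(\theta_{c_1}(\alpha_W)-c_1\alpha_W\bigr)W+\sum\sigma(\alpha_W)\,b_WW'.
\]
The left side and the last sum lie in $U_{r-1}$, so the first sum does too. Its coefficient at $W_0$ is zero, so by minimality all its coefficients are zero. The equation $\theta_{c_1}(\alpha)=c_1\alpha$ forces $\alpha\in F$. Hence all $\alpha_W$ lie in $F$, and
\begin{equation}\label{eq:reduced}
(x-c_1)X=\sum\alpha_Wb_WW'.
\end{equation}

By induction, the products $W'$ span a direct sum of copies of $M_{c_2}$ in $U_{r-1}/U_{r-2}$. As this module is semisimple, there is an $R$-homomorphism $\rho:U_{r-1}\to M_{c_2}$ that sends $W_0'$ to $1$ and the other products $W'$ to $0$. Put $w=\rho(X)$ and apply $\rho$ to \eqref{eq:reduced}. We obtain
\[
\theta_{c_2}(w)-c_1w=\sum_{W:\,W'=W_0'}\alpha_Wb_W.
\]
The right side is a nontrivial $F$-linear combination of distinct elements of $B_1$. This contradicts the hypothesis on $B_1$.
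\end{proof}

We now give our valuation criterion. Discrete valuations $\nu:K^{\times}\to\mb Z$ are taken to be surjective, and $\nu(0)=\infty$. We call $\nu$ \emph{wandering} for an automorphism $\sigma$ if, for every $w\in K^{\times}$, we have $\nu(\sigma^n(w))=0$ for all but finitely many $n\in\mb Z$. This condition was used in \cite[Lemma 2.4]{BR1} to produce free subalgebras. The shape of our generators, an element of $K$ together with a conjugate of it, is borrowed from Cauchon's treatment of $k(t)(x;\sigma)$ in \cite{Ca}.

\begin{thm}\label{thm:criterion}
If a field $K$ has a discrete valuation $\nu$ that is wandering for $\sigma$, then $K(x;\sigma)$ contains a free group algebra.
\end{thm}

\begin{proof}
The valuation $\nu'=\nu\circ\sigma$ is wandering and is different from $\nu$. By weak approximation, there are $b,f\in K$ with
\[
\nu(b)=\nu'(b)=1,\qquad \nu(f)=2,\qquad \nu'(f)=-2.
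\]
Put $c=1+b$, so that $\nu(c)=\nu'(c)=0$. Choose $N\ge1$ so large that $\tau=\sigma^N$ satisfies
\begin{equation}\label{eq:N}
\mu(\tau^j(b))=\mu(\tau^j(c))=\mu(\tau^j(f))=0\qquad\text{for }\mu\in\{\nu,\nu'\}\text{ and all }j\neq0.
\end{equation}
We work in the division subring $K(y;\tau)$, where $y=x^N$, and apply Notation~\ref{notn} to $K[y;\tau]$. Thus $F$ is the fixed field of $\tau$. Since $\nu$ and $\nu'$ are wandering, they vanish on $F^{\times}$. In particular, $f$ is transcendental over $P$.

\smallskip
\emph{Claim.} For $\alpha,\beta\in\{1,c\}$, the elements $bf^e$, with $e\in\mb Z\setminus\{0\}$, are linearly independent over $F$ modulo $\{\alpha\tau(w)-\beta w:w\in K\}$.
\smallskip

Suppose that $z=\sum_{e\neq0}\lambda_ebf^e$ equals $\alpha\tau(w)-\beta w$, with $\lambda_e\in F$ not all zero. Take $\mu=\nu$ if $\lambda_e\ne0$ for some $e<0$, and take $\mu=\nu'$ otherwise. Write $\mu_j=\mu\circ\tau^j$. The nonzero terms of $z$ have distinct values under $\mu$, and one of these values is negative. Together with \eqref{eq:N}, this gives
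\[
\mu_0(z)<0,\qquad \mu_j(z)\ge0\quad(j\ne0).
\]
Also $\mu_j(\alpha)=\mu_j(\beta)=0$ and $\mu_j(\tau(w))=\mu_{j+1}(w)$ for all $j$. The set $J=\{j:\mu_j(w)<0\}$ is finite, and it is nonempty because $\mu_0(z)<0$. At each of the two distinct indices $j=\max J$ and $j=\min J-1$, exactly one of $\alpha\tau(w)$ and $\beta w$ has negative value under $\mu_j$. So $\mu_j(z)<0$ for two different $j$. This contradiction proves the claim.

Now let $u=(y-1)^{-1}(y-c)$. Then
\begin{equation}\label{eq:u}
u=1-s_1b,\qquad u^{-1}=1+s_cb.
\end{equation}
Let $\Gamma$ be the free group on $g,h$, and map $P[\Gamma]$ to $K(y;\tau)$ by $g\mapsto f$ and $h\mapsto ufu^{-1}$. By Lemma~\ref{lem:center}, it suffices to show that this map is injective.

Suppose that the kernel has a nonzero element. Multiply it on the left by a high power of $g$ and on the right by a high power of $h$. Every word in its support then has the form
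\[
g^{e_1}h^{e_2}\cdots g^{e_{r-1}}h^{e_r},\qquad r\ge2\text{ even},\quad\text{all }e_i\ne0.
\]
The image of this word is $f^{e_1}uf^{e_2}u^{-1}\cdots f^{e_{r-1}}uf^{e_r}u^{-1}$. By \eqref{eq:u}, it lies in $U_r$ and is congruent modulo $U_{r-1}$ to
\[
(-1)^{r/2}f^{e_1}\,s_1(bf^{e_2})\,s_c(bf^{e_3})\,s_1\cdots s_1(bf^{e_r})\,s_c\,b.
\]
Take the largest $r$ that occurs, and let $\lambda_{e_1,\dots,e_r}\in P$ be the coefficients of the words with this value of $r$. Multiplying on the right by $b^{-1}$, we find that
\[
\sum_{e_2,\dots,e_r}\Bigl(\sum_{e_1}\lambda_{e_1,\dots,e_r}f^{e_1}\Bigr)\,s_1(bf^{e_2})\,s_c\cdots s_1(bf^{e_r})\,s_c\ \in\ U_{r-1}.
\]
By the claim, Proposition~\ref{prop:words} applies with $(c_1,\dots,c_r)=(1,c,\dots,1,c)$. So each inner sum is zero. As $f$ is transcendental over $P$, all the $\lambda_{e_1,\dots,e_r}$ vanish, which is a contradiction.
\end{proof}

\section{The automorphism case}\label{sec:aut}

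In this section we prove Theorem~\ref{thm:sigma}. The first step is a reduction to fields that are finitely generated over the prime field. We state it for division rings, as this will be needed in Section~\ref{sec:summary}. The free subalgebra in the proof is the one from \cite[Proposition 3.2]{BR1}; compare \cite[Section 4]{BG1} and \cite[Section 5]{BG2}.

\begin{prop}\label{prop:fg}
Let $\sigma$ be an automorphism of a division ring $D$, and suppose that $D(x;\sigma)$ does not contain a free group algebra. Then every finite subset of $D$ lies in a finitely generated division subring $D'$ with $\sigma(D')=D'$.
\end{prop}

\begin{proof}
It is enough to treat a single element $a$. Put $a_i=\sigma^i(a)$, and let $D_n$ be the division subring generated by $a_0,\dots,a_{n-1}$, with $D_0=P$.

Suppose that $a_n\notin D_n$ for all $n\ge0$. Then the products $a_{i_1}\cdots a_{i_m}$, with $m\geq 0$ and $0\le i_1<\dots<i_m$, are linearly independent over $P$. Indeed, a relation with largest index $n$ reads $va_n+v'=0$, where $v,v'\in D_n$ are combinations of products with smaller indices. This forces $v=v'=0$, and induction on $n$ applies. Now
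\[
(ax^{j_1})(ax^{j_2})\cdots(ax^{j_m})=a_0a_{j_1}\cdots a_{j_1+\dots+j_{m-1}}\,x^{j_1+\dots+j_m},
\]
so $ax$ and $ax^2$ freely generate a free subalgebra of the graded algebra $D[x;\sigma]$. Since $D(x;\sigma)$ embeds in $D((x;\sigma))$, Lemmas~\ref{lem:magnus} and~\ref{lem:center} give a free group algebra, contrary to assumption.

So $a_n\in D_n$ for some $n$. Then $\sigma(D_n)\subseteq D_n$, and $D_n$ contains $a_i$ for every $i\ge0$. The same argument applies to $\sigma^{-1}$, because $D(x;\sigma)=D(x^{-1};\sigma^{-1})$. Thus the division subring generated by the whole orbit of $a$ is finitely generated.
\end{proof}

The next theorem is the main step. The idea of extracting an eigenvector of a power of $\sigma$ from periodic divisors comes from \cite[Proposition 3.3]{BR1}. The action of birational maps on divisorial valuations is studied systematically in \cite{CC}. Our new ingredient is the invariant $e(\nu)$ in the proof.

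\begin{thm}\label{thm:wander}
Let $K$ be a field finitely generated over its prime field $P$, and let $\sigma$ be an automorphism of $K$ of infinite order. Then $K$ has a discrete valuation that is wandering for $\sigma$.
\end{thm}

\begin{proof}
Let $k_0$ be the algebraic closure of $P$ in $K$. It is finite over $P$, so $K\ne k_0$. Choose a normal integral projective $P$-scheme $X$ with function field $K$, and let $\mc V$ be the set of valuations of $K$ attached to the prime divisors of $X$. We use three standard facts; see \cite[Chapter II]{Ha}.
\begin{enumerate}[(a)]
\item For $w\in K^{\times}$, only finitely many $\nu\in\mc V$ have $\nu(w)\ne0$.
\item If $\nu(w)\ge0$ for all $\nu\in\mc V$, then $w$ is a global regular function on $X$, and so $w\in k_0$.
\item The set $\mc E$ of those $\nu\in\mc V$ for which $\nu\circ\sigma\notin\mc V$ or $\nu\circ\sigma^{-1}\notin\mc V$ is finite.
\end{enumerate}
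Fact (c) holds because $\sigma$ induces an isomorphism between two dense open subsets of $X$, and the complement of each contains only finitely many prime divisors.

The residue field of $\nu\in\mc V$ is finitely generated over $P$. Let $e(\nu)<\infty$ be the degree over $P$ of the algebraic closure of $P$ in this residue field. Fix an integer $d\ge3$ with $d>e(\nu)$ for all $\nu\in\mc E$, and set
\[
\mc G=\{\nu\in\mc V:e(\nu)\ge d\}.
\]
If $\nu\in\mc G$, then $\nu\notin\mc E$, so $\nu\circ\sigma^{\pm1}\in\mc V$. The residue fields of $\nu\circ\sigma^{\pm1}$ are isomorphic to that of $\nu$, so $\nu\circ\sigma^{\pm1}\in\mc G$. Thus \emph{$\sigma$ permutes $\mc G$}. If some $\nu\in\mc G$ has an infinite orbit, then it is wandering by (a), and we are done. Assume from now on that all orbits in $\mc G$ are finite. We will show that $\sigma$ has finite order.

Choose distinct monic irreducible polynomials $\pi_1,\pi_2\in P[t]$ of degree $d$; they exist since $P$ is a prime field and $d\geq 3$. Let $f\in K\setminus k_0$ be arbitrary, and put
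\[
g=\pi_1(f)/\pi_2(f).
\]
This element is transcendental over $P$. Suppose that $\nu\in\mc V$ has $\nu(g)\ne0$. We cannot have $\nu(f)<0$, since then $\nu(\pi_1(f))=d\,\nu(f)=\nu(\pi_2(f))$. So $f$ has a residue at $\nu$, and this residue is a root of $\pi_1$ or $\pi_2$. Hence $\nu\in\mc G$. The same reasoning applies with $\sigma^n(f)$ in place of $f$, so
\begin{equation}\label{eq:support}
\nu(\sigma^n(g))=0\qquad\text{for all }\nu\in\mc V\setminus\mc G\text{ and all }n\in\mb Z.
\end{equation}

Let $\mc S\subseteq\mc G$ be the finite set of $\nu\in\mc V$ with $\nu(g)\neq0$. Choose $n\ge1$ such that $\sigma^n$ fixes every element of $\mc S$ and every element of $k_0$. Then $\sigma^n$ also permutes $\mc G\setminus\mc S$, so $\nu(\sigma^n(g))=\nu(g)$ for all $\nu\in\mc G$. By \eqref{eq:support}, this equality holds for all $\nu\in\mc V$. It follows from (b) that
\[
\sigma^n(g)=\lambda g\qquad\text{for some }\lambda\in k_0^{\times}.
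\]

We claim that $\lambda$ is a root of unity. By (b), applied to $1/\pi_1(g)$, there is $\nu\in\mc V$ with $\nu(\pi_1(g))>0$. Then $\nu(g)\ge0$, and the residue $\bar g$ is a root of $\pi_1$. So $\bar g\ne0$ and $\nu\in\mc G$. Choose $m\ge1$ with $\nu\circ\sigma^{nm}=\nu$. For every $j\ge0$ we have
\[
\nu\bigl(\pi_1(\lambda^{mj}g)\bigr)=\nu\bigl(\sigma^{nmj}(\pi_1(g))\bigr)>0.
\]
The field $k_0$ embeds in the residue field, and there all the elements $\lambda^{mj}\bar g$ are roots of $\pi_1$. There are only finitely many roots, so the claim follows.

Thus some positive power of $\sigma$ fixes $g$. This power permutes the roots in $K$ of the nonzero polynomial $\pi_1(t)-g\pi_2(t)$, and $f$ is one of these roots. So $f$ has a finite $\sigma$-orbit. The elements of $k_0$ also have finite orbits. Since $K$ is finitely generated, $\sigma$ has finite order, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
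The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

Suppose that (iv) fails. Then $K$ is the directed union of the fixed fields $K_n$ of the powers $\sigma^n$. Each $K_n(x;\sigma)$ is PI by Lemma~\ref{lem:finite}, applied to its commutative subfield $K_n(x^n)$. So $K(x;\sigma)$ is locally PI. This proves (iii)$\Rightarrow$(iv).

Finally, let $a\in K$ have an infinite orbit, and suppose that (i) fails. By Proposition~\ref{prop:fg}, $a$ lies in a subfield $K'$, finitely generated over $P$, with $\sigma(K')=K'$. The restriction of $\sigma$ to $K'$ has infinite order. By Theorems~\ref{thm:wander} and~\ref{thm:criterion}, $K'(x;\sigma)$ contains a free group algebra. So does $K(x;\sigma)$, a contradiction.
\end{proof}

The theorem can be restated as a criterion that applies inside any division ring.

\begin{cor}\label{cor:normalizer}
Let $K$ be a subfield of a division ring $Q$, and let $y\in Q^{\times}$ satisfy $yKy^{-1}=K$. If some $a\in K$ commutes with no positive power of $y$, then $Q$ contains a free group algebra.
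\end{cor}

\begin{proof}
Let $\sigma$ be conjugation by $y$ on $K$. Suppose that the powers of $y$ are left dependent over $K$. Take a relation with the fewest terms, normalized as $r=1+\sum_{i>0}c_iy^i=0$. Then $ra-ar=\sum_{i>0}c_i(\sigma^i(a)-a)y^i$ is a shorter nontrivial relation, which is impossible. So $K[x;\sigma]$ embeds in $Q$, and hence so does $K(x;\sigma)$. Now apply Theorem~\ref{thm:sigma}.
\end{proof}

\section{The derivation case}\label{sec:der}

In characteristic $0$, Theorem~\ref{thm:delta} reduces to the automorphism case. In characteristic $p$, every element of $K$ is algebraic over the constants, so the generators used in Theorem~\ref{thm:criterion} are not available. Instead we adjust the free generators of \cite[Theorem 4.1]{BR1} so that they become homogeneous of positive degree for a scaling of $K$.

\begin{prop}\label{prop:charp}
Let $K=\mb F_p(a_0,a_1,\dots)$ be a rational function field, with the derivation given by $\delta(a_i)=a_{i+1}$. Then $1+a_0^px^{-1}$ and $1+a_0^{p+1}x^{-1}$ generate a free group algebra in $Q=K(x;\delta)$.
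\end{prop}

\begin{proof}
We use Notation~\ref{notn}, so $F=\ker\delta$. Put $\partial_i=\partial/\partial a_i$. Checking on generators gives $\partial_{n+1}\delta-\delta\partial_{n+1}=\partial_n$. If $n$ is the largest index with $\partial_n(w)\ne0$, it follows that $\partial_{n+1}\delta(w)\ne0$. Consequently,
\begin{equation}\label{eq:partials}
\text{if }\partial_j\delta(w)=0\text{ for all }j\ge1,\text{ then }\partial_i(w)=0\text{ for all }i\ge0,\text{ and so }\delta(w)=0.
\end{equation}
In particular, every $\partial_i$ vanishes on $F$. Suppose that $\delta(w)=\alpha+\beta a_0$ with $\alpha,\beta\in F$. Then \eqref{eq:partials} gives $\alpha+\beta a_0=0$, and applying $\partial_0$ shows that $\alpha=\beta=0$. Since $a_0^p\in F^{\times}$, the set $B=\{a_0^p,a_0^{p+1}\}$ is therefore linearly independent over $F$ modulo $\delta(K)$.

Put $X=a_0^px^{-1}$ and $Y=a_0^{p+1}x^{-1}$. The words of length $r\geq 1$ in $X$ and $Y$ are the products $b_0s_0b_1s_0\cdots b_{r-1}s_0$ with $b_i\in B$, and all shorter words lie in $U_{r-1}$. By Proposition~\ref{prop:words}, with all $c_i=0$, the words of length $r$ are linearly independent over $\mb F_p$ modulo $U_{r-1}$. So $X$ and $Y$ freely generate a free algebra.

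Let $t$ be a central indeterminate, and extend $\delta$ to $K(t)$ by $\delta(t)=0$. The embedding $K\to K(t)$ given by $a_i\mapsto ta_i$ commutes with $\delta$. It therefore extends to an embedding
\[
\varphi:Q\longrightarrow K(t)(x;\delta)=Q(t)\subseteq Q((t)),\qquad \varphi(x)=x.
\]
The elements $\varphi(X)=t^pX$ and $\varphi(Y)=t^{p+1}Y$ are homogeneous of positive degree in $Q[t]$, and they freely generate a free algebra. By Lemma~\ref{lem:magnus}, $\varphi(1+X)$ and $\varphi(1+Y)$ generate a free group algebra over $\mb F_p$. The same then holds for $1+X$ and $1+Y$, and Lemma~\ref{lem:center} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Again (i)$\Rightarrow$(ii)$\Rightarrow$(iii) is clear.

Suppose first that $\cha K=0$. If $\delta=0$, then $K(x;\delta)$ is commutative, so (iii) implies (iv). If $\delta(a)\ne0$, put $z=\delta(a)^{-1}x$, so that $za-az=1$. Then $v=az$ satisfies $a^{-1}va=v+1$. Corollary~\ref{cor:normalizer}, applied to the subfield $\mb Q(v)$ and the element $y=a^{-1}$, gives (i).

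Now let $\cha K=p>0$. Proposition~\ref{prop:charp} shows that (iv) implies (i). For (iii)$\Rightarrow$(iv) we follow \cite[Theorem 4.1]{BR1}. The field $F=\ker\delta$ contains $K^p$. Given $a\in K$, put $a_i=\delta^i(a)$ and $L_i=F(a_0,\dots,a_{i-1})$.

Suppose that $L_i\ne L_{i+1}$ for all $i$. Then each step has degree $p$, so the monomials in the $a_i$ with all exponents less than $p$ are linearly independent over $F$. We claim that the $a_i$ are algebraically independent over $\mb F_p$. If not, let $\Phi$ be a nonzero polynomial relation of least degree. Write $\Phi=\sum_m m\,\Phi_m^p$, where $m$ runs over the monomials with all exponents less than $p$. Then each $\Phi_m$ is a relation of smaller degree, and some $\Phi_m$ is nonzero. This proves the claim.

So if (iv) fails, then for each $a$ we have $L_i=L_{i+1}$ for some $i$. This field is $\delta$-stable and finite over $F$. Taking composita, we see that $K$ is a directed union of $\delta$-stable finite extensions $L$ of $F$. Each $L(x;\delta)$ is PI by Lemma~\ref{lem:finite}, applied to its commutative subfield $F(x)$. Hence $K(x;\delta)$ is locally PI.
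\end{proof}

\section{Summary theorems}\label{sec:summary}

We now pass to noncommutative coefficients and prove the two applications. We use the following fact, which is \cite[Lemma 5.1]{BR1}.

\begin{lem}\label{lem:pure}
If $D$ is a PI division ring with an automorphism $\sigma$ and a $\sigma$-derivation $\delta$, then $D[x;\sigma,\delta]$ is isomorphic to $D[x';\sigma']$ for some automorphism $\sigma'$, or to $D[x';\delta']$ for some derivation $\delta'$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Suppose that $D(x;\sigma,\delta)$ does not contain a free group algebra.

(1) By Lemma~\ref{lem:pure}, we may assume that $\sigma=1$ or $\delta=0$. Then $\sigma$ and $\delta$ restrict to the center $K$ of $D$. By Theorem~\ref{thm:sigma} or Theorem~\ref{thm:delta}, $K(x;\sigma,\delta)$ is locally PI. A basis of $D$ over $K$ is finite, and it generates $D[x;\sigma,\delta]$ as a left $K[x;\sigma,\delta]$-module. So $D(x;\sigma,\delta)$ is locally PI by Lemma~\ref{lem:finite}.

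(2) By Proposition~\ref{prop:fg}, $D$ is a directed union of finitely generated division subrings $D'$ with $\sigma(D')=D'$. Each $D'$ is PI, so $D'(x;\sigma)$ is locally PI by (1). The directed union $D(x;\sigma)$ of these rings is then locally PI.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
Let $T_0\subseteq T_1\subseteq\dots\subseteq T_n=T$ be the tower of Ore extensions, with $T_0$ an affine PI domain, and let $Q_i$ be the quotient division ring of $T_i$. Then $Q_0$ is PI, $Q_{i+1}$ has the form $Q_i(x;\sigma,\delta)$, and each $Q_i$ is finitely generated as a division algebra over $k$. Suppose that $Q_n$ does not contain a free group algebra, so that no $Q_i$ does. If $Q_i$ is PI, then $Q_{i+1}$ is locally PI by Theorem~\ref{thm:coeff}(1), and hence PI by finite generation. By induction, $Q_n$ is PI.
\end{proof}

The last proof follows the outline of \cite[Section 4]{BG1}. We use Chou's theorem \cite{Ch} that the elementary amenable groups form the smallest class that contains all finite and all abelian groups and is closed under extensions and directed unions.

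\begin{proof}[Proof of Theorem~\ref{thm:groups}]
For $H\le Q^{\times}$, let $P(H)$ denote the division subring generated by $H$. If $H$ is abelian-by-finite, then $P(H)$ is PI by Lemma~\ref{lem:finite}. So if $G$ is locally abelian-by-finite, then $Q=P(G)$ is locally PI and contains no free group algebra.

Conversely, suppose that $Q$ contains no free group algebra. Call a group $C$ \emph{good} if the following holds: whenever $N\trianglelefteq H\le Q^{\times}$, with $H/N\cong C$ and $P(N)$ locally PI, the ring $P(H)$ is locally PI. The class of good groups is clearly closed under extensions and directed unions. We show that it contains the finite groups and the infinite cyclic group.

Put $D=P(N)$, which is normalized by $H$. If $H/N$ is finite, the subring generated by $D$ and $H$ is finite-dimensional over $D$, and Lemma~\ref{lem:finite} applies. Suppose instead that $H/N$ is generated by the image of $y$, and let $\sigma$ be conjugation by $y$ on $D$. Consider the homomorphism $D[x^{\pm1};\sigma]\to Q$ with $x\mapsto y$. If it is not injective, its image is finite-dimensional over $D$, and Lemma~\ref{lem:finite} applies again. If it is injective, then $P(H)\cong D(x;\sigma)$, which is locally PI by Theorem~\ref{thm:coeff}(2).

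It follows that all abelian groups are good, and then by Chou's theorem that $G$ is good. Taking $N=1$ shows that $Q$ is locally PI.

Now let $H\le G$ be finitely generated. Then $P(H)$ is finite-dimensional over its center, so it embeds in a matrix ring over an algebraically closed field. Being amenable, $H$ has no noncyclic free subgroup, so it is solvable-by-finite by the Tits alternative \cite{Ti}. By the Lie--Kolchin--Mal'cev theorem \cite{We}, a subgroup $H_0$ of finite index in $H$ is triangularizable. For $g,h\in H_0$, the element $gh-hg$ of the division ring $P(H)$ is then nilpotent, and so it is zero. Thus $H$ is abelian-by-finite.
\end{proof}

\begin{rem}\label{rem:open}
Consider the class of division rings that are locally PI or contain a free group algebra. By Theorem~\ref{thm:coeff}, if $D$ is in this class, then so is $D(x;\sigma)$ for every $\sigma$. So is $D(x;\sigma,\delta)$ for every $\sigma$ and $\delta$, provided that $D$ is finitely generated as a division algebra over its center. To prove that the class is closed under all Ore extensions, it would remain to treat the case in which $D$ is locally PI but not PI and $\delta\ne0$. We have not been able to do this.

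Dropping all hypotheses on $D$ is a problem of a different kind. If the center of $D$ is uncountable and $t$ is a central indeterminate, then $D(t)$ contains a free subalgebra only if $D$ does \cite{BR2}. So the case $\sigma=1$, $\delta=0$ alone would give a positive answer to the Kurosh problem for division rings with uncountable center.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG1} J. P. Bell and J. Z. Gon\c{c}alves, Free algebras and free groups in Ore extensions and free group algebras in division rings. \emph{J. Algebra} {\bf 455} (2016), 235--250; arXiv:1507.08811.

\bibitem{BG2} J. P. Bell and J. Z. Gon\c{c}alves, On free subgroups in division rings. \emph{Proc. Amer. Math. Soc.} {\bf 148} (2020); arXiv:1812.01698.

\bibitem{BR1} J. P. Bell and D. Rogalski, Free subalgebras of quotient rings of Ore extensions. \emph{Algebra Number Theory} {\bf 6} (2012), 1349--1367.

\bibitem{BR2} J. P. Bell and D. Rogalski, Free subalgebras of division algebras over uncountable fields. \emph{Math. Z.} {\bf 277} (2014), 591--609.

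\bibitem{CC} S. Cantat and Y. de Cornulier, Commensurating actions of birational groups and groups of pseudo-automorphisms. \emph{J. \'Ec. polytech. Math.} {\bf 6} (2019), 767--809.

\bibitem{Ca} G. Cauchon, Corps minimaux contenant l'alg\`ebre du groupe libre \`a deux g\'en\'erateurs. \emph{Comm. Algebra} {\bf 23} (1995), 437--454.

\bibitem{Ch} C. Chou, Elementary amenable groups. \emph{Illinois J. Math.} {\bf 24} (1980), 396--407.

\bibitem{Fe} R. Fehlberg J\'unior, Free structures in division rings. arXiv:1308.6602.

\bibitem{FGS} L. M. V. Figueiredo, J. Z. Gon\c{c}alves, and M. Shirvani, Free group algebras in certain division rings. \emph{J. Algebra} {\bf 185} (1996), 298--313.

\bibitem{GS} J. Z. Gon\c{c}alves and M. Shirvani, On free group algebras in division rings with uncountable center. \emph{Proc. Amer. Math. Soc.} {\bf 124} (1996), 685--687.

\bibitem{GT} J. Z. Gon\c{c}alves and E. Tengan, Free group algebras in division rings. \emph{Internat. J. Algebra Comput.} {\bf 22} (2012), no. 5.

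\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}. Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Lor} M. Lorenz, On free subalgebras of certain division algebras. \emph{Proc. Amer. Math. Soc.} {\bf 98} (1986), 401--405.

\bibitem{ML1} L. Makar-Limanov, The skew field of fractions of the Weyl algebra contains a free noncommutative subalgebra. \emph{Comm. Algebra} {\bf 11} (1983), 2003--2006.

\bibitem{ML2} L. Makar-Limanov, On free subobjects of skew fields. In \emph{Methods in ring theory (Antwerp, 1983)}, Reidel, 1984, 281--285.

\bibitem{ML3} L. Makar-Limanov, On subalgebras of the first Weyl skewfield. \emph{Comm. Algebra} {\bf 19} (1991), 1971--1982.

\bibitem{MLM} L. Makar-Limanov and P. Malcolmson, Free subalgebras of enveloping fields. \emph{Proc. Amer. Math. Soc.} {\bf 111} (1991), 315--322.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}. Revised edition, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

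\bibitem{Ne} B. H. Neumann, Groups covered by permutable subsets. \emph{J. London Math. Soc.} {\bf 29} (1954), 236--248.

\bibitem{OAI} OpenAI, A counterexample to Kurosh's division-ring problem. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Sa1} J. S\'anchez, Obtaining free group algebras in division rings generated by group graded rings. \emph{J. Algebra Appl.} {\bf 17} (2018), 1850194.

\bibitem{Sa2} J. S\'anchez, Free group algebras in division rings with valuation II. arXiv:1810.12449.

\bibitem{SG98} M. Shirvani and J. Z. Gon\c{c}alves, Free group algebras in the field of fractions of differential polynomial rings and enveloping algebras. \emph{J. Algebra} {\bf 204} (1998), 372--385.

\bibitem{SG99} M. Shirvani and J. Z. Gon\c{c}alves, Large free algebras in the ring of fractions of skew polynomial rings. \emph{J. London Math. Soc.} (2) {\bf 60} (1999), 481--489.

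\bibitem{Ti} J. Tits, Free subgroups in linear groups. \emph{J. Algebra} {\bf 20} (1972), 250--270.

\bibitem{We} B. A. F. Wehrfritz, \emph{Infinite linear groups}. Springer, 1973.

\end{thebibliography}
\end{document}
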